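\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother
\newreptheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Minimal genus surfaces in connected sums of projective planes}
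\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smooth minimal genus problem in $\#^n\CP^2$.
By an inequality of Rokhlin, a surface representing an even class $\alpha$ has genus at least $\alpha^2/4-n$.
Our main result is that this bound is attained by smooth surfaces, up to an error that is linear in the coordinates of $\alpha$, once about $5\alpha^2/36$ of the coordinates vanish.
For infinitely many $d$, we compute the minimal genus of $(d,0,\ldots,0)$ exactly throughout the corresponding range.
We prove an analogous asymptotic formula for stabilizations of any simply-connected 4--manifold.
We also show that $k$ extra summands lower the genus of a plane curve of degree $d$ by at least a constant multiple of $d\sqrt k$ when $1\ll k\ll d^2$.
\end{abstract}

\maketitle

\section{Introduction}

The minimal genus problem asks for the least genus $G(\alpha)$ of a smoothly embedded, connected, oriented surface representing a class $\alpha$ in a closed 4--manifold; see~\cite{Law97,DL23} for surveys.
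Kronheimer and Mrowka solved it for $\CP^2$, where a class of degree $d\geq1$ has minimal genus $(d-1)(d-2)/2$~\cite{KM94}.
Much less is known for $\#^n\CP^2$ with $n\geq2$, where the Seiberg--Witten invariants vanish.
The classical lower bound is due to Rokhlin~\cite{Rok71} and Hsiang--Szczarba~\cite{HS71}, and for an even class it reads
\begin{equation}
\label{eq:even}
G(\alpha)\geq\frac{\alpha^2}{4}-n.
\end{equation}
Connected sums of complex curves have genus close to $\alpha^2/2$, so the two estimates differ by a factor of two for large classes.
Lee and Wilczy\'nski showed that Rokhlin's bound is often attained by locally flat surfaces~\cite{LW97}.
In the smooth category, Bryan improved the bound for certain classes~\cite{Bry97}, while Ait Nouh~\cite{AN14} and Marengon, Miller, Ray, and Stipsicz~\cite{MMRS} found surfaces in $\CP^2\#\CP^2$ that are simpler than connected sums of curves.
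As far as we know, sharp answers for $n\geq 2$ have been limited to classes with small coordinates.

The purpose of this paper is to close the gap for classes with sufficiently many vanishing coordinates.
For $\alpha=(d_1,\ldots,d_n)\in H_2(\#^n\CP^2)$, write $|\alpha|=\sum|d_i|$.

\begin{reptheorem}{thm:main}
Suppose that $\alpha\in H_2(\#^n\CP^2)$ has exactly $k$ vanishing coordinates, and that $k\geq\frac5{36}\alpha^2+5|\alpha|$.
Then
$$G(\alpha)\leq\max\left\{0,\ \frac{\alpha^2}{4}-k+5|\alpha|\right\}.$$
If $\alpha$ is even, then $G(\alpha)$ differs from $\max\{0,\alpha^2/4-k\}$ by at most $5|\alpha|$.
\end{reptheorem}

Let $G_k(d)$ denote the minimal genus of $(d,0,\ldots,0)$ in $\#^{k+1}\CP^2$.
The theorem implies that the least $k$ for which this class is represented by a smooth sphere is asymptotic to $d^2/4$; see Corollary~\ref{coro:spheres}.
For three infinite families of degrees, there is no error term.

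\begin{reptheorem}{thm:exact}
Let $d\geq6$ be of the form $3^a$, $2\cdot3^a$, or $4\cdot3^a$.
For every $k\geq\lfloor d^2/4\rfloor-d^2/9-2$,
$$G_k(d)=\max\left\{0,\ \left\lfloor\frac{d^2}4\right\rfloor-1-k\right\}.$$
\end{reptheorem}

For example, the class $(6,0,0,0)$ has minimal genus 5, whereas a smooth sextic has genus 10.
Each further summand lowers the minimal genus by exactly one, until we reach a sphere in $\#^9\CP^2$.

Both theorems are proved in Section~\ref{sec:surfaces}, where we also treat multiples of a class of positive square in an arbitrary simply-connected 4--manifold; see Theorem~\ref{thm:general}.
In Section~\ref{sec:few}, we consider smaller values of $k$.
It is shown in~\cite{MMRS} that a single extra summand lowers the genus in degree $d$ by at least about $d/2$.
We prove that
$$G_k(d)\leq\frac{d^2}{2}-\left(\frac{7}{3\sqrt5}-o(1)\right)d\sqrt k\qquad\text{as $k\to\infty$ and $k/d^2\to0$.}$$

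Our surfaces are built from null-homologous twists on torus links.
This technique was developed by McCoy~\cite{McC19} and by Baader, Banfield, and Lewark~\cite{BBL20} to bound the topological slice genus, and it was applied to $\CP^2\#\CP^2$ in~\cite{MMRS}.
We take from~\cite{BBL20} an efficient way to untwist three strands.
Those authors combine it with McCoy's method of repeatedly halving a bundle of strands, which for $d=3\cdot 2^a$ removes a full twist on $d$ strands in roughly $7d^2/27$ steps.
We instead cable the three-strand procedure and divide bundles into thirds at every scale.
This takes $d^2/4+O(d)$ steps, of which about $d^2/9$ are ordinary crossing changes.
A crossing change can be paid for with either a summand or a unit of genus, and this choice is what makes~\eqref{eq:even} sharp over a whole range of $k$.

We do not determine $G_k(d)$ below this range, and two problems suggest themselves.

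\begin{question}
What is the infimum of the constants $c$ such that $G_k(d)=d^2/4-k+o(d^2)$ for $cd^2\leq k\leq d^2/4$?
\end{question}

Theorem~\ref{thm:main} shows that this infimum is at most $5/36$.

\begin{question}
For fixed $k\geq1$, does $G_k(d)/d^2$ tend to $1/2$?
\end{question}

\section{Twists and cables}
\label{sec:twists}

All manifolds and embeddings in this paper are smooth and oriented.
We regard braids as tangles in $D^2\times I$ with their strands oriented upward.
We write $\Delta_n^2$ for the positive full twist on $n$ strands, so the torus link $T(n,nN)$ is the closure of $\Delta_n^{2N}$.

\begin{definition}
Let $L$ be an oriented link or tangle, and let $D$ be an embedded disk that meets $L$ transversely, with algebraic intersection number zero.
A \emph{twist} is the operation of inserting a right-handed full twist in the strands of $L$ that pass through $D$.

Changing a positive crossing to a negative one is a twist along a disk that meets $L$ twice.
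We reserve the term \emph{crossing change} for this operation, and we call all other twists \emph{wide}.
A \emph{$(t,w)$--reduction} from $L$ to $L'$ is a sequence of isotopies and at most $t$ twists, at most $w$ of which are wide, that turns $L$ into $L'$.
If $L'$ is the trivial braid or an unlink, then we say that $L$ is \emph{$(t,w)$--reducible}.
\end{definition}

The parameters add when reductions are performed in succession.
A reduction of a braid can be carried out inside any product or closure containing that braid.
In particular, any conjugate of a $(t,w)$--reducible braid is $(t,w)$--reducible.

A \emph{framed} pure braid on $K$ strands is a pure braid with an integer $f_i$ assigned to each strand.
Its \emph{linking matrix} has the $f_i$ on the diagonal and the linking numbers of the strands elsewhere.
Its \emph{$u$--cable} is obtained by replacing the $i^\text{th}$ strand with a bundle of $u$ parallel strands carrying $f_i$ full twists.
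Cabling is a homomorphism, and linking matrices add under multiplication.
Let $\widetilde\Delta_K^2$ denote $\Delta_K^2$ with all framings equal to 1.
Every entry of its linking matrix is 1, and its $u$--cable is $\Delta_{Ku}^2$.

The next lemma is a version for braids of a familiar fact about satellites; cf.~\cite{McC19,KMRS}.

\begin{lemma}
\label{lem:cable}
Let $\gamma$ be a framed pure braid whose underlying braid is $(t,w)$--reducible, and let $\rho_1,\ldots,\rho_K$ be the row sums of its linking matrix.
Then there is a $(t,t)$--reduction from the $u$--cable of $\gamma$ to the braid that consists of $\Delta_u^{2\rho_i}$ on the $i^\text{th}$ bundle, for each $i$.
\end{lemma}

\begin{proof}
A twist along $D$ is induced by a diffeomorphism of the complement of $\partial D$, so it acts on framed tangles and commutes with cabling.
Let $v$ be the vector whose $i^\text{th}$ entry is the algebraic intersection number of $D$ with the $i^\text{th}$ strand.
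The entries of $v$ sum to zero, so $D$ also has algebraic intersection number zero with the cable.
The twist adds $vv^T$ to the linking matrix, which leaves the row sums unchanged.
At the end of the reduction, the tangle is trivial and its linking matrix is diagonal, so the framings are the $\rho_i$.
\end{proof}

\begin{example}
\label{ex:two}
Give both strands of $\Delta_2^2$ the framing zero.
One crossing change makes this braid trivial, and both row sums equal 1.
Therefore, a single twist unlinks two bundles of equal width that link once, and it leaves a full twist on each of them.
This is the move used in~\cite{McC19,MMRS}.
\end{example}

We now pass to dimension four.

\begin{definition}
Let $X$ be a closed 4--manifold.
A class $\alpha\in H_2(X)$ is \emph{carried} by a link $L$ if there is a 4--ball $B\subset X$ such that $L\subset\partial B$ bounds disjoint disks in $X\setminus\Int(B)$, and the union of these disks with the cone on $L$ in $B$ represents $\alpha$.
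Here, $L$ is oriented as the boundary of the cone.
\end{definition}

We regard $H_2(X)$ as a subgroup of $H_2(X\#(\#^k\CP^2))$ in the usual way.
The relationship between twists and $\CP^2$ summands that underlies the following lemma is standard; see~\cite[Lemma~2.8]{CT14}.

\begin{lemma}
\label{lem:surface}
Suppose that $\alpha\in H_2(X)$ is carried by a $(t,w)$--reducible link $L$.
For every integer $k\geq w$, the class $\alpha$ is represented in $X\#(\#^k\CP^2)$ by a connected surface of genus at most $\max\{0,t-k\}$.
This surface agrees with the given disks outside $B$.
\end{lemma}

\begin{proof}
Let $L=L_0,L_1,\ldots,L_{t'}$ be the reduction, with $t'\leq t$.
Mark $\min\{k,t'\}$ of the twists, including all of the wide ones.
We build a replacement for $B$ from the inside out, starting with a 4--ball that contains disjoint disks bounded by the unlink $L_{t'}$.

Suppose that the twist from $L_{i-1}$ to $L_i$ is marked, and let $D$ be its disk.
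Attach a collar and a $(+1)$--framed 2--handle along $\partial D$, and extend the surface by $L_i\times I$.
Surgery with framing $+1$ inserts a left-handed twist, so the new boundary is $(S^3,L_{i-1})$.
The 4--manifold gains a $\CP^2$ summand.
Its generator is the union of $D$ and the core of the handle, which has intersection number zero with the surface.
If the twist is unmarked, then it is a crossing change.
In this case, we attach only a collar, and we extend the surface by the trace of a homotopy with one double point.

After adding any unused summands away from the surface, we find that $L$ bounds immersed disks in $B^4\#(\#^k\CP^2)$ with $j=\max\{0,t'-k\}$ double points.
Their union pairs trivially with every new generator.
Together with the disks outside $B$, they form $m$ immersed spheres representing $\alpha$, where $m$ is the number of components of $L$.
Smoothing the double points gives an embedded surface with Euler characteristic $2m-2j$ and at most $m$ components, so its total genus is at most $j$.
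Finally, we tube the components together inside $B^4\#(\#^k\CP^2)$.
\end{proof}

\begin{remark}
\label{rmk:nodes}
The link of a positive double point is a positive Hopf link, which is $(1,0)$--reducible.
The construction above therefore removes a positive double point from an immersed surface at the cost of one $\CP^2$ summand, without changing its genus or homology class.
By reversing orientation, a negative double point is removed by a $\overline{\CP}^2$ summand.
\end{remark}

\section{Reducing the full twist}
\label{sec:fulltwist}

In this section, we find an efficient reduction of $\Delta_n^2$.
There are two steps.
First, we show that a long sequence of full twists on three strands can be removed at a cost of two twists apiece, only one of which is wide.
Then, we apply this to bundles whose widths are decreasing powers of three.

\subsection{Three strands}

Let $a$ and $b$ be the standard generators of the braid group $B_3$, and write $\Delta^2=\Delta_3^2$.
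This element is central, and
$$\Delta^2=(ab)^3=(ba)^3=ab^2ab^2=b^2ab^2a.$$
Three crossing changes make it trivial.
The following move comes from~\cite{BBL20}.
We include a proof because we need to know the signs and widths of the twists.

\begin{lemma}
\label{lem:move}
There is a $(2,1)$--reduction from $\Delta^4$ to $b^6$.
\end{lemma}

\begin{proof}
Let $y=ab^2a$.
Then $\Delta^2=yb^2$, so $y$ commutes with $b$, and $\Delta^4=y^2b^4$.
It is enough to reduce $y^2$ to $b^2$.

Add a strand on the left, and let $x$ be the new generator, so that $B_4$ has standard generators $x,a,b$.
We have $\Delta_4^2=yb^2\cdot xyx$.
Hence, the braid in which the first pair of strands links the second pair once, with no twisting inside either pair, is
$$z=\Delta_4^2x^{-2}b^{-2}=yxyx^{-1}.$$
By Example~\ref{ex:two}, one twist turns $z$ into $x^2b^2$.
So, one twist and one crossing change give
$$yxy=zx\ \longrightarrow\ x^3b^2\ \longrightarrow\ xb^2.$$
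Now, join the top of the leftmost strand to its bottom by an arc that lies outside the braid.
The two moves miss this arc.
The generator $x$ occurs exactly once in each of $yxy$ and $xb^2$, so a Reidemeister move identifies the resulting tangles with $y^2$ and $b^2$, respectively.
\end{proof}

Removing $b^6$ by crossing changes would be wasteful.
Instead, we use an auxiliary braid to turn it back into a full twist.
Let $\beta=b^{-1}a$.
We have $\Delta^2a^{-1}b=b^2ab^3$, which is conjugate to $b^5a$.
Conjugation by $aba$ exchanges $a$ and $b$, so
\begin{equation}
\label{eq:conj}
b^6\beta=b^5a\quad\text{is conjugate to}\quad\Delta^2\beta.
\end{equation}

The count of $2N$ twists in the next lemma is due to Baader, Banfield, and Lewark~\cite{BBL20}.

\begin{lemma}
\label{lem:knot}
For $N\geq2$, the torus knot $T(3,3N-1)$ is $(2N,N-1)$--reducible.
\end{lemma}

\begin{proof}
The knot is the closure of $\Delta^{2N}b^{-1}a^{-1}$.
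Lemma~\ref{lem:move} turns this braid into $\Delta^{2N-4}b^5a^{-1}$, and two crossing changes give $\Delta^{2N-4}ba^{-1}$, which is conjugate to $\Delta^{2N-4}\beta$.
So far, we have performed a $(4,1)$--reduction.

For any integer $M$, Lemma~\ref{lem:move} gives a $(2,1)$--reduction from $\Delta^{2M}\beta$ to $\Delta^{2M-4}b^6\beta$, and the latter is conjugate to $\Delta^{2M-2}\beta$ by~\eqref{eq:conj}.
After $N-2$ such steps, we reach the closure of $\beta$, which is the unknot.
\end{proof}

To apply Lemma~\ref{lem:cable}, we need a statement about pure braids.
For this, we replace $\beta$ with its cube.

\begin{lemma}
\label{lem:three}
For $N\geq0$, the braid $\Delta^{2N}$ is $(2N+4,N)$--reducible.
\end{lemma}

\begin{proof}
If $N\leq1$, then $3N$ crossing changes suffice.
Otherwise, write $N=3m+2+e$, with $m\geq0$ and $0\leq e\leq2$.
Remove $e$ full twists using $3e$ crossing changes.
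Three more crossing changes turn one factor $\Delta^2=(ba)^3$ into $\beta^3$, which leaves $\Delta^{2(3m+1)}\beta^3$.

For any integer $M$, three applications of Lemma~\ref{lem:move} give a $(6,3)$--reduction
$$\Delta^{2M}\beta^3=\Delta^{2M-12}(\Delta^4\beta)^3\ \longrightarrow\ \Delta^{2M-12}(b^6\beta)^3.$$
By~\eqref{eq:conj}, the result is conjugate to $\Delta^{2(M-3)}\beta^3$.
Reducibility is invariant under conjugation, so after $m$ such steps it remains to reduce $\Delta^2\beta^3$.
Three crossing changes turn $\Delta^2=(ab)^3$ into $(a^{-1}b)^3=\beta^{-3}$, and the braid becomes trivial.

We have used $3e+6m+6=2N+2+e$ twists, of which at most $3m$ are wide.
\end{proof}

\subsection{Any number of strands}

\begin{proposition}
\label{prop:full}
For every $n\geq1$, the braid $\Delta_n^2$ is $\left(\frac14n^2+5n,\ \frac5{36}n^2+5n\right)$--reducible.
\end{proposition}

\begin{proof}
For $m\leq n$, we regard $\Delta_m^2$ as a braid on the first $m$ of the $n$ strands.
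For $j\geq0$, set
$$K_j=\lfloor n/3^j\rfloor\qquad\text{and}\qquad\varepsilon_j=K_j-3K_{j+1}\in\{0,1,2\}.$$
Group the first $3^jK_j$ strands into $K_j$ consecutive bundles of width $3^j$.
Let $E_j$ be the braid that consists of $K_j$ full twists on each of these bundles, and define
$$S_j=E_j\,\Delta_{3^jK_j}^{-2}\,\Delta_n^2.$$
Then $S_j=\Delta_n^2$ when $3^j>n$, while $S_0$ is trivial.
We will reduce $S_{j+1}$ to $S_j$ for each $j$.

Fix $j$, and abbreviate $u=3^j$, $K=K_j$, and $K'=K_{j+1}$.
We have
$$S_{j+1}=\Gamma\cdot\Delta_{uK}^{-2}\,\Delta_n^2,\qquad\text{where}\qquad\Gamma=E_{j+1}\,\Delta_{3uK'}^{-2}\,\Delta_{uK}^2,$$
so it suffices to reduce $\Gamma$ to $E_j$.
The braid $\Gamma$ is the $u$--cable of the framed braid
$$\gamma=\eta\,\widetilde\Delta_{3K'}^{-2}\,\widetilde\Delta_K^2$$
on $K$ strands, where $\eta$ consists of $\widetilde\Delta_3^{2K'}$ on each of the first $K'$ consecutive triples of strands.
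Each of the first $3K'$ rows of the linking matrix of $\gamma$ has sum $3K'-3K'+K$, and each remaining row has sum $K$.
Thus, all of the row sums equal $K$.
By Lemma~\ref{lem:cable}, a reduction of the underlying braid of $\gamma$ to the trivial braid gives a reduction from $\Gamma$ to $E_j$ with the same number of twists.

By Lemma~\ref{lem:three}, the underlying braid of $\eta$ is $\left(K'(2K'+4),(K')^2\right)$--reducible.
Next, $\Delta_{m-1}^{-2}\Delta_m^2$ is the braid in which the $m^\text{th}$ strand encircles the preceding ones, so it is made trivial by $m-1$ crossing changes.
It follows that $\Delta_{3K'}^{-2}\Delta_K^2$ is made trivial by
$$3K'\varepsilon_j+\binom{\varepsilon_j}2\leq6K'+\varepsilon_j$$
crossing changes.
Altogether, the passage from $S_{j+1}$ to $S_j$ takes at most
$$t_j=2K_{j+1}^2+10K_{j+1}+\varepsilon_j$$
twists.
When $j=0$, no cabling takes place, and at most $K_1^2$ of these twists are wide.

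It remains to add up.
Since $\sum_{j\geq0}\varepsilon_j=n-2\sum_{j\geq1}K_j$ and $\sum_{j\geq1}K_j\leq n/2$, we have
$$\sum_{j\geq0}(10K_{j+1}+\varepsilon_j)=n+8\sum_{j\geq1}K_j\leq5n.$$
So, the total number of twists is at most
$$2n^2\sum_{j\geq1}9^{-j}+5n=\frac{n^2}4+5n,$$
and the number of wide twists is at most
$$K_1^2+\sum_{j\geq1}t_j\leq\frac{n^2}9+2n^2\sum_{j\geq2}9^{-j}+5n=\frac{5n^2}{36}+5n.\qedhere$$
\end{proof}

\begin{remark}
The use of bundles of odd width is suggested by Litherland's satellite formula~\cite{Lit79}.
The signature of a cable depends on the signature of its companion when the winding number is odd, but not when it is even.
Twists spent on the companion of an even cable make no progress toward Rokhlin's bound.
\end{remark}

\section{Surfaces of minimal genus}
\label{sec:surfaces}

We now compare the surfaces produced by Sections~\ref{sec:twists} and~\ref{sec:fulltwist} with the lower bound, which we use in the following form.

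\begin{theorem}[Rokhlin~\cite{Rok71}]
\label{thm:rokhlin}
Let $Y$ be a closed, simply-connected 4--manifold, and let $F\subset Y$ be a connected surface of genus $g$.
Suppose that $[F]$ is divisible by $m$, where $m$ is 2 or a power of an odd prime.
Then
$$2g+b_2(Y)\geq\left|\frac{2\lfloor m^2/4\rfloor}{m^2}\,[F]^2-\sigma(Y)\right|.$$
In particular,
\begin{equation}
\label{eq:rokhlin}
g\geq\frac{\lfloor m^2/4\rfloor}{m^2}\,[F]^2-b_2^+(Y).
\end{equation}
\end{theorem}

Torus links enter through the following observation.

\begin{lemma}
\label{lem:carried}
Suppose that $\alpha\in H_2(X)$ is represented by an embedded sphere, and that $\alpha^2=N>0$.
Then $d\alpha$ is carried by $T(d,dN)$ for every $d\geq1$, and $3\alpha$ is also carried by $T(3,3N-1)$.
\end{lemma}

\begin{proof}
A tubular neighborhood of the sphere is the union of a 4--ball $B$ and a 2--handle attached along an $N$--framed unknot.
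Take $d$ parallel copies of the core of the handle.
They meet $\partial B$ in $T(d,dN)$, which proves the first claim.
When $d=3$, deleting the last two letters of $(ab)^{3N}$ amounts to attaching two oriented bands.
These join the three disks into a single disk, which is bounded by $T(3,3N-1)$ in the boundary of a slightly smaller ball.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}
\label{thm:main}
Suppose that $\alpha\in H_2(\#^n\CP^2)$ has exactly $k$ vanishing coordinates, and that $k\geq\frac5{36}\alpha^2+5|\alpha|$.
Then
$$G(\alpha)\leq\max\left\{0,\ \frac{\alpha^2}{4}-k+5|\alpha|\right\}.$$
If $\alpha$ is even, then $G(\alpha)$ differs from $\max\{0,\alpha^2/4-k\}$ by at most $5|\alpha|$.
\end{theorem}

\begin{proof}
Let $d_1,\ldots,d_r$ be the nonzero coordinates, so $n=r+k$, and regard $\alpha$ as a class in $X=\#^r\CP^2$.
Apply Lemma~\ref{lem:carried} to a suitably oriented line in each summand of $X$, and join the $r$ balls along arcs that miss the disks.
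This shows that $\alpha$ is carried by the split union of the links $T(|d_i|,|d_i|)$.
By Proposition~\ref{prop:full}, this link is $\left(\frac14\alpha^2+5|\alpha|,\ \frac5{36}\alpha^2+5|\alpha|\right)$--reducible.
The upper bound now follows from Lemma~\ref{lem:surface}.

If $\alpha$ is even, then~\eqref{eq:rokhlin} with $m=2$ gives $G(\alpha)\geq\alpha^2/4-k-r$.
Since $r\leq|\alpha|$, the second claim follows.
\end{proof}

\begin{corollary}
\label{coro:spheres}
Let $\kappa(d)$ be the least $k$ such that $(d,0,\ldots,0)$ is represented by an embedded sphere in $\#^{k+1}\CP^2$.
Then $\kappa(d)/d^2\to1/4$ as $d\to\infty$.
If $d$ is even or a prime power, then
$$\left\lfloor\frac{d^2}4\right\rfloor-1\leq\kappa(d)\leq\left\lceil\frac{d^2}4\right\rceil+5d.$$
\end{corollary}

\begin{proof}
The upper bound holds for all $d$, by Theorem~\ref{thm:main}.
For the lower bound, apply~\eqref{eq:rokhlin} with $m=2$ if $d$ is even, and with $m$ equal to the largest prime power dividing $d$ if $d$ is odd.
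In the second case, we obtain $\kappa(d)\geq(1-m^{-2})d^2/4-1$.
Only finitely many integers have all of their prime power divisors below a given bound, so $m\to\infty$ as $d\to\infty$ through odd values.
\end{proof}

\subsection{Exact values}

The error term in Proposition~\ref{prop:full} can be avoided when the degree is reached by repeated tripling.

\begin{theorem}
\label{thm:exact}
Let $d\geq6$ be of the form $3^a$, $2\cdot3^a$, or $4\cdot3^a$.
For every $k\geq\lfloor d^2/4\rfloor-d^2/9-2$,
$$G_k(d)=\max\left\{0,\ \left\lfloor\frac{d^2}4\right\rfloor-1-k\right\}.$$
\end{theorem}

\begin{proof}
The lower bound is~\eqref{eq:rokhlin}, with $m=2$ if $d$ is even and $m=d$ otherwise.

Call an integer $e\geq2$ \emph{good} if $(e,0,\ldots,0)$ is represented by an embedded sphere in $X_e=\#^{\lfloor e^2/4\rfloor}\CP^2$.
A rational nodal curve of degree 2, 3, or 4 has 0, 1, or 3 nodes, respectively.
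By Remark~\ref{rmk:nodes}, these three degrees are good.

Suppose that $e$ is good, and set $N=e^2$ and $d=3e$.
By Lemma~\ref{lem:carried}, the class $(d,0,\ldots,0)$ in $X_e$ is carried by $T(3,3N-1)$.
By Lemmas~\ref{lem:knot} and~\ref{lem:surface}, for every $k'\geq N-1$, it is represented in $X_e\#(\#^{k'}\CP^2)$ by a surface of genus at most $\max\{0,2N-k'\}$.
This manifold is $\#^{k+1}\CP^2$, where $k=\lfloor e^2/4\rfloor-1+k'$.
Since $\lfloor d^2/4\rfloor=\lfloor e^2/4\rfloor+2N$, we have
$$2N-k'=\left\lfloor\frac{d^2}4\right\rfloor-1-k,$$
and the condition $k'\geq N-1$ becomes $k\geq\lfloor d^2/4\rfloor-d^2/9-2$.
This is the desired upper bound for $d$.
Taking $k'=2N$ shows that $d$ is good, so the theorem follows by induction.
\end{proof}

\begin{example}
For $d=9$, we find that $G_k(9)=19-k$ for $9\leq k\leq19$.
For $d=12$, we find that $G_k(12)=35-k$ for $18\leq k\leq35$.
Smooth plane curves of these degrees have genus 28 and 55, respectively.
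\end{example}

\subsection{Other 4--manifolds}

The construction takes place near a single sphere, so it can be carried out in any simply-connected 4--manifold after a fixed stabilization.

\begin{theorem}
\label{thm:general}
Let $X$ be a closed, simply-connected 4--manifold, and let $\alpha\in H_2(X)$ have square $N>0$.
There are constants $\ell$ and $C$, depending only on $X$ and $\alpha$, with the following property.
If $d\geq 1$ and $k\geq\frac5{36}Nd^2+Cd$, then the minimal genus of $d\alpha$ in
$$X\#\left(\#^\ell\overline{\CP}^2\right)\#\left(\#^k\CP^2\right)$$
is
$$\max\left\{0,\ \frac{Nd^2}4-k\right\}+o(d^2)$$
as $d\to\infty$, uniformly in $k$.
For even $d$, the error is $O(d)$.
If $\alpha$ is represented by an immersed sphere with only positive double points, then we can take $\ell=0$.
\end{theorem}

\begin{proof}
Represent $\alpha$ by a generically immersed sphere with $p$ positive and $\ell$ negative double points, and let $C=p+5N$.
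By Remark~\ref{rmk:nodes}, the class $\alpha$ is represented by an embedded sphere in $X'=X\#(\#^\ell\overline{\CP}^2)\#(\#^p\CP^2)$.
So, $d\alpha$ is carried in $X'$ by $T(d,dN)$, which is the closure of $\Delta_d^{2N}$.
Apply Proposition~\ref{prop:full} to each of the $N$ full twists, and then apply Lemma~\ref{lem:surface} with the remaining $k-p$ summands.
This gives a surface of genus at most $\max\{0,Nd^2/4+Cd-k\}$.

The ambient manifold has $b_2^+=b_2^+(X)+k$.
The matching lower bound follows from~\eqref{eq:rokhlin}, with $m$ chosen as in the proof of Corollary~\ref{coro:spheres}.
\end{proof}

\section{Fewer summands}
\label{sec:few}

When $k$ is small compared to $d^2$, we spend the summands on a surface of lower degree and then take parallel copies of it.
This gives only an upper bound, and we do not know whether it has the correct order.

\begin{theorem}
\label{thm:few}
If $1\leq e\leq d$ and $k\geq\frac5{36}e^2+5e$, then
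$$G_k(d)\leq\frac{d^2}2-\frac7{18}\,e(d-e).$$
Consequently, as $k\to\infty$ and $k/d^2\to0$,
$$G_k(d)\leq\frac{d^2}{2}-\left(\frac{7}{3\sqrt5}-o(1)\right)d\sqrt k.$$
\end{theorem}

\begin{proof}
Take $e$ lines through a point of $\CP^2$, and let $B$ be a small ball around that point.
The lines meet $\partial B$ in $T(e,e)$.
By Proposition~\ref{prop:full} and Lemma~\ref{lem:surface}, there is a connected surface $F\subset\#^{k+1}\CP^2$ in the class $(e,0,\ldots,0)$ that agrees with the lines outside $B$ and has genus
$$g_0\leq\max\left\{0,\ \frac{e^2}4+5e-k\right\}\leq\frac{e^2}9.$$
A general line that misses $B$ meets $F$ in $e$ points, all of which are positive.

Write $d=ue+s$, with $u\geq1$ and $0\leq s<e$.
The normal bundle of $F$ has Euler number $e^2$, so we can choose $u$ pushoffs of $F$, any two of which meet in exactly $e^2$ positive points.
Add $s$ general lines that miss $B$.
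The union represents $(d,0,\ldots,0)$, is connected, and in general position has $(d^2-ue^2-s)/2$ double points.
Smoothing them gives a connected surface of genus $g$, where
$$2g-2=u(2g_0-2)-2s+(d^2-ue^2-s).$$
Therefore,
$$g\leq\frac{d^2}2-u\left(\frac{e^2}2-g_0\right)\leq\frac{d^2}2-\frac7{18}\,ue^2.$$
Since $ue>d-e$, this proves the first claim.

For the second claim, take $e=\lfloor6\sqrt{k/5}\rfloor-18$.
Then $\frac5{36}e^2+5e\leq\frac5{36}(e+18)^2\leq k$, and $1\leq e=o(d)$ in the stated limit.
\end{proof}

\end{document}
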